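# Fulde-Ferrell pairing instability of a Rashba Fermi gas at arbitrary field, temperature and interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, within the Thouless criterion and mean-field theory, a Rashba spin-orbit coupled Fermi gas never pairs at zero center-of-mass momentum once the Zeeman field has an in-plane component. The proof is an exact, strictly positive formula for the slope of the inverse vertex function. It holds at every temperature, chemical potential, scattering length, spin-orbit strength and field strength, and it extends to any value of the pairing gap. At weak in-plane field $h$, the Fulde-Ferrell momentum is unique and is fixed by the anisotropy of the zero-field pair stiffness. This gives the sharp bounds $0<dq_{FF}/dh<2/\lambda$ at $h=0$, where $\lambda$ is the Rashba coupling. We also determine the direction of the momentum in the BCS and Rashbon limits, and the field dependence of the Rashbon condensation temperature.

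## I. Introduction

A Zeeman field alone produces Cooper pairs with nonzero momentum only in a narrow range of parameters [1]. Rashba spin-orbit coupling widens this range, because an in-plane field then displaces two inequivalent Fermi surfaces in opposite directions [2]. Synthetic spin-orbit coupling [3] raises the question of what remains of this mechanism in an atomic Fermi gas, where the Fermi, spin-orbit, Zeeman and pairing energies may all be comparable.

In that regime the evidence has been numerical. Zheng and co-workers found an enlarged Fulde-Ferrell (FF) phase in mean-field theory [4]. Hu and Liu observed that the thermodynamic potential of the uniform state had a negative slope in the pair momentum in every case they computed [5]. Dong, Jiang and Pu reached a similar conclusion for isotropic coupling [6]. Liu applied the Thouless criterion to the normal gas, with the chemical potential replaced by its zero-temperature mean-field value, and found an FF instability along several lines in parameter space [7]. A later $T$-matrix calculation included a pseudogap and tilted fields [8].

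Analytic results cover limiting cases. The slope, known as the Lifshitz invariant or anomalous current, has been obtained to first order in the field [9,10], and in quasiclassical theories of clean [2,11] and disordered [12] superconductors. For two atoms with equal Rashba and Dresselhaus couplings, Dong and co-workers proved that a detuning gives the lowest bound state nonzero momentum [13]. None of these results excludes a zero of the slope at strong field and intermediate density.

In this work, we show that no such zero exists. Our main result, Eq. (17), expresses the slope as a sum of strictly positive terms, with no expansion in any parameter. It turns the numerical observations of Refs. [5–7] into a theorem and makes the conclusion of Ref. [7] independent of the approximate chemical potential. It also covers the tilted fields proposed for topological FF superfluids [14].

The paper is arranged as follows. Section II defines the model and derives an identity for the Bogoliubov determinant. Section III proves the main result and determines the FF momentum at weak field and its direction in the BCS limit. Section IV treats the Rashbon limit, and Sec. V concludes.

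## II. Model Hamiltonian and vertex function

We set $\hbar=m=k_B=1$ and consider

$$
\mathcal H=\int d\mathbf x\,\Big\{\psi^\dagger\big[\hat\xi_{\mathbf k}+(\hat{\mathbf g}_{\mathbf k}+\mathbf h)\cdot\boldsymbol\sigma\big]\psi+U_0\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow\Big\}. \tag{1}
$$

Here $\xi_{\mathbf k}=k^2/2-\mu$, $\mathbf g_{\mathbf k}=\lambda(k_y,-k_x,0)$ with $\lambda>0$, and $\mathbf h=(h,0,h_z)$ with $h\ge0$. The model of Ref. [7] is the case $h_z=0$.

We write $\int_{\mathbf k}=\int d^3k/(2\pi)^3$ and $\sum_K=T\sum_\omega\int_{\mathbf k}$, where $\omega$ runs over fermionic Matsubara frequencies. The interaction is regularized as usual by $1/U_0=1/(4\pi a_s)-\int_{\mathbf k}k^{-2}$, with a spherical cutoff that is removed after the frequency sum.

### A. Bogoliubov determinant

For a pairing field $\Delta e^{i\mathbf q\cdot\mathbf x}$, the inverse Green function in the basis $(\psi_{\mathbf q/2+\mathbf k},\,i\sigma_y\psi^\dagger_{\mathbf q/2-\mathbf k})$ is

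$$
\mathcal G^{-1}=\begin{pmatrix}\zeta-\xi-(\mathbf B+\mathbf g)\cdot\boldsymbol\sigma&-\Delta\\-\Delta&\zeta+\xi-(\mathbf B-\mathbf g)\cdot\boldsymbol\sigma\end{pmatrix}, \tag{2}
$$

where

$$
\zeta=i\omega-\tfrac12\mathbf k\cdot\mathbf q,\qquad \xi=\xi_{\mathbf k}+\tfrac18q^2,\qquad \mathbf g=\mathbf g_{\mathbf k},\qquad \mathbf B=\mathbf h+\tfrac12\mathbf g_{\mathbf q}. \tag{3}
$$

If $X$ and $X'$ are the diagonal blocks, then $D\equiv\det\mathcal G^{-1}=\det X\det X'-\Delta^2\,\mathrm{tr}(XX')+\Delta^4$. In terms of

$$
\rho=g^2-\zeta^2,\qquad \eta=B^2-\xi^2,\qquad R=\mathbf g\cdot\mathbf B+\zeta\xi,
$$

this is

$$
D=(\rho+\eta-\Delta^2)^2+4\Delta^2\rho-4R^2=(\rho+\eta+\Delta^2)^2-4\Delta^2\eta-4R^2. \tag{4}
$$

It never vanishes, since $\mathcal G^{-1}$ is $i\omega$ minus a Hermitian matrix.

### B. Vertex function and Thouless criterion

Let $D_0$ be $D$ at $\Delta=0$, and define

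$$
F=\frac1{2\Delta^2}\ln\frac D{D_0}=\int_0^1ds\,\frac{\rho-\eta+s\Delta^2}{D|_{\Delta^2\to s\Delta^2}},\qquad \Phi_\Delta(\mathbf q)=\frac1{U_0}+\sum_KF. \tag{5}
$$

The mean-field thermodynamic potential per unit volume, measured from the normal state, is $\Omega=-\Delta^2\Phi_\Delta(\mathbf q)$. At $\Delta=0$, $\Phi_\Delta$ is the static inverse vertex function of Ref. [7]:

$$
\Phi_0(\mathbf q)=\Gamma^{-1}(\mathbf q)=\frac1{U_0}+\frac12\sum_K\mathrm{tr}\big[G(\mathbf k+\tfrac{\mathbf q}2)\,\tilde G(\mathbf k-\tfrac{\mathbf q}2)\big]. \tag{6}
$$

Here $G(\mathbf k)=[i\omega-\xi_{\mathbf k}-(\mathbf g_{\mathbf k}+\mathbf h)\cdot\boldsymbol\sigma]^{-1}$ and $\tilde G(\mathbf k)=\sigma_yG(-\mathbf k)^*\sigma_y$.

The Thouless criterion places the transition at $\max_{\mathbf q}\Gamma^{-1}(\mathbf q)=0$. As in Ref. [7], an FF instability means that the maximum lies at $\mathbf q\ne0$. The scattering length enters $\Phi_\Delta$ only as an additive constant.

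The following estimates justify the manipulations below. Let $\Lambda=1+|\omega|+k^2$. For $T>0$ and bounded parameters, all eigenvalues of $\mathcal G^{-1}$ exceed a constant times $\Lambda$ in modulus. Hence an $n$th derivative of $F$ with respect to $\zeta,\xi,\mathbf g,\mathbf B$ is $O(\Lambda^{-2-n})$. If $\xi$ is raised by $s>0$, the same holds with $\Lambda+s$ in place of $\Lambda$.

The sum $\sum_K\Lambda^{-3}$ converges. The only term of $\nabla_{\mathbf q}F$ that is not $O(\Lambda^{-3})$ is $-\frac12\mathbf k\,\partial_\zeta F$, and its average over $\pm\mathbf k$ is $O(k^2\Lambda^{-4})$. We may therefore compute derivatives and differences of $\Phi_\Delta$ in $\mathbf q$ and $\mathbf h$ term by term, integrating over $\mathbf k$ first.

### C. Momentum gradient of the vertex function

Regard $\zeta,\xi,\mathbf g,\mathbf B$ as independent variables and set $P=-\int_\xi^\infty F\,d\xi'$. With $\mathbf u_i=\partial\mathbf g_{\mathbf k}/\partial k_i$, Eq. (3) gives

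$$
\frac{dF}{dq_i}=-\frac{k_i}2\partial_\zeta F+\frac{q_i}4\partial_\xi F+\frac12\mathbf u_i\cdot\nabla_{\mathbf B}F,
$$

$$
\frac{d(\partial_\zeta P)}{dk_i}=k_i\partial_\zeta F-\frac{q_i}2\partial_\zeta^2P+\mathbf u_i\cdot\nabla_{\mathbf g}\partial_\zeta P.
$$

The second line integrates to zero, because $\partial_\zeta P=O(k^{-4})$ at fixed $\omega$. This is the familiar Ward identity for a shift of momentum; Ref. [17] uses it for the normal Rashba gas. Adding half of the second line to the first, we obtain

$$
\frac{\partial\Phi_\Delta}{\partial q_i}=-q_iA+\frac12\mathbf u_i\cdot\sum_K\boldsymbol{\mathcal L}P, \tag{7}
$$

where

$$
A=\frac14\sum_K(\partial_\zeta^2-\partial_\xi^2)P,\qquad \boldsymbol{\mathcal L}=\partial_\xi\nabla_{\mathbf B}+\partial_\zeta\nabla_{\mathbf g}.
$$

The operator $\boldsymbol{\mathcal L}$ acts very simply on $\ln D$. On any function of $\rho,\eta,R$, the chain rule gives

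$$
\boldsymbol{\mathcal L}=\xi\mathbf B\,(\partial_R^2-4\partial_\eta^2)+\zeta\mathbf g\,(\partial_R^2-4\partial_\rho^2)+2(\xi\mathbf g-\zeta\mathbf B)(\partial_\rho-\partial_\eta)\partial_R.
$$

The two forms of Eq. (4) give

$$
(\partial_R^2-4\partial_\eta^2)\ln D=-\frac{64\Delta^2\rho}{D^2},\qquad
(\partial_R^2-4\partial_\rho^2)\ln D=\frac{64\Delta^2\eta}{D^2},
$$

$$
(\partial_\rho-\partial_\eta)\partial_R\ln D=\frac{32\Delta^2R}{D^2}.
$$

In the resulting combination $-\xi\rho\mathbf B+\zeta\eta\mathbf g+(\xi\mathbf g-\zeta\mathbf B)R$, the terms $\xi\zeta^2\mathbf B$ and $\zeta\xi^2\mathbf g$ cancel. What remains is

$$
\boldsymbol{\mathcal L}\ln D=64\Delta^2\,\frac{(\xi\mathbf g+\zeta\mathbf B)\times(\mathbf g\times\mathbf B)}{D^2}. \tag{8}
$$

In particular, $\boldsymbol{\mathcal L}\ln D_0=0$. Equation (7) therefore becomes

$$
\frac{\partial\Phi_\Delta}{\partial q_i}=-q_iA-16\,\mathbf u_i\cdot\sum_K\int_\xi^\infty d\xi'\,\frac{(\xi'\mathbf g+\zeta\mathbf B)\times(\mathbf g\times\mathbf B)}{D(\xi')^2}. \tag{9}
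$$

This holds for all $\mathbf q$, and by continuity also at $\Delta=0$.

## III. Fulde-Ferrell instability throughout the BEC-BCS crossover

### A. Slope at zero momentum

Let $L_\Delta=\partial\Phi_\Delta/\partial q_y$ at $\mathbf q=0$. Since $\mathbf u_y=\lambda\hat e_x$, Eq. (9) gives

$$
L_\Delta=16\lambda\sum_K\int_{\xi_{\mathbf k}}^\infty d\xi\,\frac{\xi hg_y^2-i\omega h_z^2g_x}{D^2}. \tag{10}
$$

The integrand is complex. Its sign emerges after averaging over the azimuth $\varphi$ of $\mathbf k$, which we measure from the $y$ axis. Put

$$
c=\lambda k_\perp h,\qquad \varepsilon=\omega\xi,\qquad \rho=\omega^2+\lambda^2k_\perp^2,\qquad \eta=h^2+h_z^2-\xi^2.
$$

Then $D=4[a-(c\cos\varphi+i\varepsilon)^2]$, where

$$
a=\tfrac14(\rho+\eta-\Delta^2)^2+\Delta^2\rho=\tfrac14(\rho-\eta+\Delta^2)^2+\rho\eta \tag{11}
$$

is nonnegative and independent of $\varphi$.

Define $S(a,c,\varepsilon)=\langle\sin^2\varphi/D^2\rangle_\varphi$. An integration by parts gives $\langle\cos\varphi/D^2\rangle_\varphi=-ic\,\partial_\varepsilon S$. The azimuthal average of the integrand in Eq. (10) is thus $\lambda^2k_\perp^2hW$, with

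$$
W=\frac{\xi^2S-h_z^2\,\varepsilon\,\partial_\varepsilon S}{\xi}. \tag{12}
$$

To evaluate $S$, first take $a,c>0$ and $\varepsilon\neq0$. Write $Z=\sqrt a+i\varepsilon=c\cosh(\alpha+i\beta)$ with $\alpha>0$. Partial fractions and the elementary average $\langle\sin^2\varphi/(Z\pm c\cos\varphi)\rangle_\varphi=(Z-\sqrt{Z^2-c^2})/c^2$ give

$$
\left\langle\frac{\sin^2\varphi}{a-(c\cos\varphi+i\varepsilon)^2}\right\rangle_\varphi=\frac{\mathrm{Re}\,(Z-\sqrt{Z^2-c^2})}{c^2\sqrt a}=\frac{1-\tanh\alpha}{c^2}. \tag{13}
$$

The quantity $t=c^2\cosh^2\alpha$ satisfies $a/t+\varepsilon^2/(t-c^2)=1$, so that

$$
t=\tfrac12\Big[a+c^2+\varepsilon^2+\sqrt{(a+c^2+\varepsilon^2)^2-4ac^2}\Big]>\max(a,c^2). \tag{14}
$$

It increases strictly with $|\varepsilon|$, and $\partial t/\partial a=t(t-c^2)/(t^2-ac^2)$. Applying $-\frac1{16}\partial_a$ to Eq. (13), with $\tanh\alpha=\sqrt{1-c^2/t}$, we find

$$
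S=\frac{\sqrt{1-c^2/t}}{32\,(t^2-ac^2)}=\frac{|\varepsilon|}{32\sqrt{t-a}\,(t^2-ac^2)}>0. \tag{15}
$$

This extends by continuity to $a=0$ or $c=0$.

We now show that $W>0$ for every $\xi>0$. For $h_z=0$ this is immediate from Eq. (15). For $h_z\neq0$ there are two cases.

(i) Suppose $\xi\ge|h_z|$. The second form of Eq. (15) shows that $S/|\varepsilon|$ has a negative derivative in $|\varepsilon|$. Hence $\varepsilon\partial_\varepsilon S<S$, and $\xi W>(\xi^2-h_z^2)S\ge0$.

(ii) Suppose $0<\xi<|h_z|$. Then $\eta>h^2$, and Eq. (11) gives $a\ge\rho\eta\ge c^2$. Consequently $t^2-ac^2\le t^2-c^4<2t(t-c^2)$, and the first form of Eq. (15) gives

$$
\frac{\partial\ln S}{\partial t}=\frac{c^2}{2t(t-c^2)}-\frac{2t}{t^2-ac^2}<0. \tag{16}
$$

Thus $\varepsilon\partial_\varepsilon S<0$, and again $W>0$.

Finally, $a$ is even in $\xi$ and $S$ is even in $\varepsilon$, so $W$ is odd in $\xi$. When $\xi_{\mathbf k}<0$, the interval $[\xi_{\mathbf k},-\xi_{\mathbf k}]$ therefore contributes nothing to Eq. (10). We arrive at our main result.

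*For all $T>0$, $\lambda>0$, $h>0$, $\Delta\ge0$, and all real $\mu$, $h_z$ and $1/a_s$,*

$$
\boxed{\;\frac{\partial\Phi_\Delta}{\partial q_y}\bigg|_{\mathbf q=0}=16\lambda^3h\sum_Kk_\perp^2\int_{|\xi_{\mathbf k}|}^\infty W\,d\xi\;>\;0.\;} \tag{17}
$$

For a purely in-plane field, the formula reads

$$
L_\Delta=\frac{\lambda^3h}2\sum_Kk_\perp^2\int_{|\xi_{\mathbf k}|}^\infty\frac{\sqrt{1-c^2/t}}{t^2-ac^2}\,\xi\,d\xi. \tag{18}
$$

As a check, consider a dense two-dimensional gas with $\Delta=h_z=0$ and $h\to0$. Then $S=1/(2D^2)$ and $\int_{-\infty}^{\infty}\xi^2D^{-2}d\xi=\pi/[16|\omega|^3(\omega^2+g^2)]$, with $g=\lambda k_F$. Equation (18) reduces to

$$
L_0=\frac{\lambda hT}4\sum_\omega\frac{g^2}{|\omega|^3(\omega^2+g^2)},
$$

which is the known form of the linear magnetoelectric coefficient [9].

### B. Consequences for the normal and superfluid phases

*Normal phase.* By Eq. (17), $\mathbf q=0$ is never a stationary point of $\Gamma^{-1}$. Every Thouless instability at $T>0$ therefore occurs at nonzero momentum. Since $\mu$ is arbitrary, this is true for the approximate chemical potential of Ref. [7], for the solution of the full Nozières–Schmitt-Rink number equation [16], and for any other choice.

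The displacement can be bounded from below. With $\|\cdot\|$ the Hilbert–Schmidt norm, define the stiffnesses

$$
J_i=\frac12\sum_K\|\partial_{k_i}G\|^2. \tag{19}
$$

The corresponding off-diagonal terms vanish, because $G$ is even in $k_z$ and is transposed by $k_x\to-k_x$. Shifting momenta in Eq. (6) gives

$$
\partial_{q_i}\partial_{q_j}\Gamma^{-1}=-\frac12\sum_K\mathrm{tr}\big[\partial_iG(\mathbf k+\mathbf q)\,\partial_j\tilde G(\mathbf k)\big].
$$

By the Cauchy–Schwarz inequality, $|\mathbf p\cdot\nabla\,\partial_{q_y}\Gamma^{-1}|\le(J_y\sum_iJ_ip_i^2)^{1/2}$ at every $\mathbf q$, for any vector $\mathbf p$. Integrating from the origin to any stationary point $\mathbf q^*$, and separately along the $q_y$ axis, we obtain

$$
\sum_iJ_i\,q_i^{*2}\ge\frac{L_0^2}{J_y},\qquad \max_{\mathbf q}\Gamma^{-1}(\mathbf q)-\Gamma^{-1}(0)\ge\frac{L_0^2}{2J_y}. \tag{20}
$$

The FF instability thus sets in at a strictly higher temperature than any zero-momentum instability.

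*Superfluid phase.* For $\Delta>0$, Eq. (17) gives $\partial\Omega/\partial q_y=-\Delta^2L_\Delta<0$ at $\mathbf q=0$. This is the inequality observed numerically in Ref. [5].

After the phase of the pairing field is gauged away, the mean-field Hamiltonian depends on $q_y$ through a linear term and the term $q_y^2\hat N/8$. Take the $\mathbf q=0$ state, of density $n$, as a trial state. The Gibbs variational principle then gives $\Omega(\Delta,q_y)\le\Omega(\Delta,0)-\Delta^2L_\Delta q_y+nq_y^2/8$, and hence

$$
\Omega(\Delta,0)-\inf_{q_y}\Omega(\Delta,q_y)\ge\frac{2\Delta^4L_\Delta^2}{n}. \tag{21}
$$

Every term of Eq. (17) is positive, so Fatou's lemma gives $\liminf_{T\to0}L_\Delta>0$. The uniform superfluid is therefore unstable at $T=0$ as well, whether its spectrum is gapped or gapless.

*Extensions.* Positivity holds separately for each $\omega$ and $k_z$. It therefore holds in two dimensions. It also survives a causal, spin- and momentum-independent self-energy in Eq. (6), which only relabels $\omega$ and $\mu$ in each term.

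For the isotropic coupling $\mathbf g=\lambda\mathbf k$ of Ref. [6], take $\mathbf h$ and $\mathbf q$ along $x$. The numerator in Eq. (10) becomes $\xi h(g_y^2+g_z^2)$, which by symmetry may be replaced by $2\xi hg_y^2$. The same azimuthal average, now with $\rho=\omega^2+\lambda^2k^2$, proves that the slope is positive.

### C. Fulde-Ferrell momentum at weak field

From here on we set $h_z=0$. We first show that the global maximum is unique for small $h$, at any fixed $T>0$ and $\mu$.

At $h=0$ we have $\tilde G=G^\dagger$, so

$$
\Gamma^{-1}(0)-\Gamma^{-1}(\mathbf q)=\frac14\sum_K\|G(\mathbf k+\mathbf q)-G(\mathbf k)\|^2.
$$

This is positive for $\mathbf q\ne0$. It diverges as $q\to\infty$, because $\sum_K\|G\|^2=\infty$. The Hessian of $\Gamma^{-1}$ at the origin is $-\mathrm{diag}(J_\perp,J_\perp,J_z)$, where the stiffnesses now refer to $h=0$.

A field changes $G$ by at most $h\|G\|/|\omega|$, and $\sum_K\|G\|^2/|\omega|$ converges. So $\Gamma^{-1}$ changes by $O(h)$, uniformly in $\mathbf q$. For small $h$, all global maxima then lie in a small ball on which $\Gamma^{-1}$ is strictly concave, and there is only one.

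Since $\Gamma^{-1}$ is even in $q_x$ and in $q_z$, the maximum is at $q_{FF}\hat e_y$. A rotation by $\pi$ about $z$ shows that $q_{FF}$ is odd in $h$. The implicit function theorem gives $q_{FF}=L_0/J_\perp+O(h^3)$, so both bounds in Eq. (20) are saturated at leading order.

In the plane $q_x=0$, Eq. (9) takes the form

$$
\partial_{q_z}\Gamma^{-1}=-q_zA,\qquad \partial_{q_y}\Gamma^{-1}=-q_yA+\big(h+\tfrac12\lambda q_y\big)C,
$$

where $C=16\lambda\sum_K\int_\xi^\infty\xi'g_y^2D^{-2}d\xi'$. Letting $\mathbf q,h\to0$, we read off $J_z=A$, $J_\perp=A-\lambda C/2$ and $L_0/h\to C$. Therefore

$$
q_{FF}=\frac{2h}\lambda\left(\frac{J_z}{J_\perp}-1\right)+O(h^3). \tag{22}
$$

The FF momentum is thus fixed by the anisotropy of pair fluctuations at zero field. Equation (18) shows that $C>0$, so $J_\perp<J_z$.

To bound the ratio from the other side, decompose $G$ into helicity bands $E_s=\xi_{\mathbf k}+s\lambda k_\perp$, with $s=\pm$. This gives

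$$
J_z=\frac12\sum_{K,s}\frac{k_z^2}{(\omega^2+E_s^2)^2},\qquad 2J_\perp=\frac12\sum_{K,s}\frac{(k_\perp+s\lambda)^2}{(\omega^2+E_s^2)^2}+J_g,
$$

where $J_g=\lambda^2\sum_K[(\omega^2+E_+^2)(\omega^2+E_-^2)]^{-1}>0$ is the interband, or geometric [18], term.

Let $Y(E)=\int_E^\infty(\omega^2+E'^2)^{-2}dE'$. We integrate by parts in $k_z$ and $k_\perp$, respectively. With respect to $dk_\perp dk_z$, the two intraband integrands become $k_\perp Y(E_s)$ and $(2k_\perp+s\lambda)Y(E_s)$. Their difference is $Y(E_s)\,\partial E_s/\partial k_\perp$, whose integral does not depend on $\lambda$.

Let $n_\lambda(x)$ be the number of single-particle states per unit volume below energy $x$. Then

$$
J_z=\frac T2\sum_\omega\int\frac{n_\lambda(E+\mu)\,dE}{(\omega^2+E^2)^2},\qquad
2J_\perp-J_z=\frac T2\sum_\omega\int\frac{n_0(E+\mu)\,dE}{(\omega^2+E^2)^2}+J_g>0. \tag{23}
$$

It follows that, throughout the crossover,

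$$
0<\frac{dq_{FF}}{dh}\bigg|_{h=0}<\frac2\lambda. \tag{24}
$$

In the BCS limit, $T\to0$ at fixed $\mu>-\lambda^2/2$. The kernel in Eq. (23) then concentrates at $E=0$ with weight proportional to $T^{-2}$, and $J_g$ is subleading. Since $n=n_\lambda(\mu)$ in this limit, we find

$$
\frac{dq_{FF}}{dh}\bigg|_{h=0}\to\frac2\lambda\,\frac{1-r}{1+r},\qquad r=\left[\frac{\max(\mu,0)}{E_F}\right]^{3/2}. \tag{25}
$$

Here $r\to1$ at weak spin-orbit coupling and $r=0$ for $\mu\le0$. Neither bound in Eq. (24) can therefore be improved.

### D. Direction of the momentum in the BCS limit

In the BCS limit the direction can be found at every $h/T$. Let $T\to0$ at fixed $\lambda$, $\mu>-\lambda^2/2$, $h/T$ and $\mathbf q/T$. The vertex function then takes the standard quasiclassical form [2,11], a Fermi-surface average of the intraband pair-breaking function.

With $v=\sqrt{2\mu+\lambda^2}$, all sheets of the Fermi surface are covered by

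$$
\mathbf k=\big((\lambda+v\cos\theta)\,\mathbf n,\;v\sin\theta\big),\qquad 0\le\theta<2\pi,
$$

where $\mathbf n$ is an in-plane unit vector. The density of states is $|\lambda+v\cos\theta|\,d\theta\,d\varphi/(2\pi)^3$, the velocity is $v(\mathbf n\cos\theta,\sin\theta)$, and $\langle\sigma_x\rangle=-n_y$. Setting $\mathbf Q=v\mathbf q/2$, we have

$$
\Gamma^{-1}=\text{const}-\frac1{8\pi^2}\int_0^{2\pi}d\theta\,|\lambda+v\cos\theta|\;I\big(Q_z\sin\theta,\,|\mathbf Q_\perp\cos\theta-h\hat e_y|\big). \tag{26}
$$

Here $I(x,b)=\int d\nu\,[-f'(\nu)]\,\langle\ln|x+\nu+b\cos\varphi|\rangle_\varphi$, and $f$ is the Fermi function.

The average $\langle\ln|x+b\cos\varphi|\rangle_\varphi$ equals $\ln(b/2)$ for $|x|\le b$ and increases with $|x|$ beyond. The kernel $-f'(\nu)$ is even and strictly decreasing in $|\nu|$. Their convolution $I$ therefore increases strictly with $|x|$, and any maximum of Eq. (26) has $q_z=0$.

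Next, up to a constant, $-I(0,b)$ equals

$$
\phi(b^2)=2\pi T\sum_{\omega>0}\big[(\omega^2+b^2)^{-1/2}-\omega^{-1}\big],
$$

which is convex and strictly decreasing in $b^2$. Combine the angles $\theta$ and $\pi-\theta$, where $\cos\theta>0$. Their weights $p_\pm=|\lambda\pm v\cos\theta|$ satisfy $p_+>p_-$. With $b_0^2=Q_\perp^2\cos^2\theta+h^2$ and $\delta=2hQ_y\cos\theta$, their joint contribution is proportional to

$$
p_-\big[\phi(b_0^2-\delta)+\phi(b_0^2+\delta)\big]+(p_+-p_-)\,\phi(b_0^2-\delta).
$$

The first term is even and convex in $\delta$, and the second increases strictly with $\delta$. At fixed $Q_\perp>0$, the sum is therefore largest only for $Q_y=Q_\perp$. The second term also gives a positive slope at $\mathbf Q=0$.

For every $h/T>0$, all global maxima of Eq. (26) thus lie on the positive $q_y$ axis.

## IV. Fulde-Ferrell condensation of Rashbons

At strong spin-orbit coupling the atoms bind into Rashbons [19]. The approximate chemical potential of Ref. [7] overestimates $T_c$ in this regime, as noted there. When the binding energy is much larger than $E_F$, the pairs may instead be treated as an ideal Bose gas, which gives $T_c\simeq0.193T_F$ at zero field [19]. We extend this treatment to $h>0$.

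The total momentum of two atoms affects their relative motion only through the field $\mathbf B$ of Eq. (3) [13,15]. Their energy is therefore

$$
E(\mathbf q)=\frac{q^2}4+e(B),
$$

where $e(B)$ is the lowest energy of $k^2+\mathbf g_{\mathbf k}\cdot(\boldsymbol\sigma_1-\boldsymbol\sigma_2)+\mathbf B\cdot(\boldsymbol\sigma_1+\boldsymbol\sigma_2)$ with the contact interaction. The function $e$ is even. As an infimum of linear functions it is concave, and so it is nonincreasing for $B\ge0$.

Since $q_\perp^2=4|\mathbf B-\mathbf h|^2/\lambda^2$, the minimum of $E$ has $q_z=0$, $\mathbf B$ parallel to $\mathbf h$, and $B\ge h$. The momentum is again along $+\hat e_y$, and stationarity gives

$$
q_{FF}=\frac{2(B-h)}\lambda,\qquad h=B+\frac{\lambda^2}2e'(B). \tag{27}
$$

Suppose that this minimum is bound and nondegenerate, as it is for small $h$. The inverse masses are

$$
\frac1{m_x}=\frac12+\frac{\lambda^2e'}{4B}=\frac h{2B},\qquad \frac1{m_y}=\frac12+\frac{\lambda^2e''}4=\frac12\frac{dh}{dB},\qquad \frac1{m_z}=\frac12.
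$$

The condensation temperature scales as $(m_xm_ym_z)^{-1/3}$ and equals $0.218T_F$ for mass 2. It is thus determined by the FF momentum alone:

$$
T_c=0.218\,T_F\left[\frac{d\,(h+\lambda q_{FF}/2)^2}{d(h^2)}\right]^{-1/3}. \tag{28}
$$

To make this explicit, put $e=-\kappa^2$ and $s=k^2+\kappa^2$. Eliminating the triplet amplitudes gives the bound-state equation (compare Refs. [6,13])

$$
\frac1{4\pi a_s}+\int_{\mathbf k}\left[\Big(s-\frac{4g_x^2}s-\frac{4g_y^2s}{s^2-4B^2}\Big)^{-1}-\frac1{k^2}\right]=0.
$$

With $d=s^2-4g^2$, the first term in the bracket expands as

$$
\frac sd+\frac{16B^2g_y^2}{sd^2}+\frac{64B^4}{s^3}\Big(\frac{g_y^2}{d^2}+\frac{4g_y^4}{d^3}\Big)+O(B^6).
$$

We average over $\varphi$, expand in powers of $g^2$, and use

$$
\int_{\mathbf k}\frac{k_\perp^{2j}}{s^p}=\frac{j!\,(p-j-\frac52)!}{(4\pi)^{3/2}(p-1)!}\,\kappa^{2j+3-2p}.
$$

The series converge because $w=\lambda^2/\kappa^2<1$. The result is

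$$
\frac1{a_s}=\kappa-\lambda\,\mathrm{artanh}\frac\lambda\kappa-\frac{s_1B^2}{4\kappa^3}-\frac{s_2B^4}{64\kappa^7}+O(B^6), \tag{29}
$$

where, with $\ell=\ln(1-w)$,

$$
s_1=\sum_{j\ge1}\frac{jw^j}{j+1}=\frac1{1-w}+\frac\ell w,
$$

$$
s_2=\sum_{j\ge1}\frac{j(2j+5)(3j+5)}{(j+1)(j+2)}w^j=\frac{7-w}{(1-w)^2}+\frac{6\ell}w+\frac{2(\ell+w)}{w^2}.
$$

In the Rashbon limit $1/(\lambda a_s)=0$, the zero-field root is $\kappa\simeq1.19968\lambda$. There $s_1\simeq1.5686$ and $s_2\simeq55.41$. Solving Eq. (29) order by order gives

$$
e(B)\simeq-1.4392\,\lambda^2-0.1663\,\frac{B^2}{\lambda^2}-0.1029\,\frac{B^4}{\lambda^6}.
$$

Equations (27) and (28) then yield

$$
q_{FF}\simeq\frac h\lambda\left[0.399+0.85\Big(\frac h{\lambda^2}\Big)^2\right],\qquad
T_c\simeq0.193\,T_F\left[1-0.47\Big(\frac h{\lambda^2}\Big)^2\right], \tag{30}
$$

with relative corrections of order $(h/\lambda^2)^4$. In the variables of Ref. [7], $h/\lambda^2=2(h/E_F)/(\lambda k_F/E_F)^2$.

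## V. Conclusions

We have proved that an in-plane component of the Zeeman field always displaces the pairing instability of a Rashba Fermi gas from zero momentum. It likewise destabilizes every uniform mean-field superfluid. Both statements follow from the determinant identity (8) and the angular average (15), and neither requires knowledge of the chemical potential. We have also related the weak-field FF momentum to the zero-field stiffness anisotropy, bounded it sharply, and obtained the field dependence of $T_c$ in the Rashbon limit.

The results of Sec. III are exact statements about the ladder vertex and the mean-field functional, and do not include vertex corrections. That the global maximum lies along $+\hat e_y$ has been shown at weak field, in the BCS limit and for two atoms. For other parameters we have proved only that it is displaced from the origin, by at least the amount in Eq. (20). We have not addressed the competition with states containing several plane waves below $T_c$, and the value of $T_c$ at intermediate coupling still requires a solution of the number equation.
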